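\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dnp}{{\downarrow^{+}}}
\newcommand{\dns}{{\downarrow^{*}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\upp}{{\uparrow^{+}}}
\newcommand{\ups}{{\uparrow^{*}}}
\newcommand{\rtp}{{\rightarrow^{+}}}
\newcommand{\rts}{{\rightarrow^{*}}}
\newcommand{\ltp}{{\leftarrow^{+}}}
\newcommand{\lts}{{\leftarrow^{*}}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\meet}{\mathsf{meet}}
\newcommand{\many}{\mathsf{many}}
\newcommand{\lift}{\mathrm{lift}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\XP}{\mathrm{XPath}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ts}[1]{\langle #1\rangle}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Elementary Fragments of XPath with Data Tests over Finite Trees}
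\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study satisfiability of XPath with equality and inequality tests on data values over finite unranked trees. A fragment is given by a choice of axes among child $\dn$, parent $\up$, and the strict and reflexive versions of descendant, ancestor, following sibling and preceding sibling. We determine which fragments have elementary complexity. There are exactly four maximal ones: $\XP(\dns,\ups)$ and $\XP(\dnp,\dns,\up)$ are 2-\ExpTime-complete, while $\XP(\dn,\up,\rts,\lts)$ and $\XP(\dn,\dnp,\dns,\rts,\lts)$ are \ExpSpace-complete. Every fragment not contained in one of these is Ackermann-hard.
\end{abstract}

\section{Introduction}

XPath is the standard language for selecting nodes of XML documents, and static analysis of its queries comes down to satisfiability. For purely navigational queries this problem is \ExpTime-complete \cite{Marx04}. It becomes undecidable once queries may compare the data values stored at nodes \cite{GF05}. This has led to the study of fragments in which only some axes are available.

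The downward fragment is \ExpTime-complete \cite{Fig12a}. The forward fragment \cite{Fig12b} and the vertical fragment \cite{FS17} are decidable but not primitive recursive, and this lower bound holds for much weaker logics \cite{FS09}. Reflexive axes behave better. Figueira proved that $\XP(\rts,\lts)$ is decidable and \ExpSpace-hard over data words \cite{Fig11}, and that $\XP(\dns,\rts,\lts)$ is in 3-\ExpSpace{} over data trees \cite{Fig13}.

These results leave open where elementary complexity ends. The basic unresolved case is $\XP(\dns,\ups)$, the vertical analogue of the two-way logic on words. As far as we know, only the non-primitive recursive algorithm of \cite{FS17} was available for it; we believe that the question of an elementary bound goes back to \cite{Fig11}. We answer this question and locate the whole border.

\begin{theorem}\label{t:main}
Let $\cA\subseteq\{\dn,\dnp,\dns,\up,\upp,\ups,\rtp,\rts,\ltp,\lts\}$. If $\cA$ is contained in one of
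\[
\begin{array}{ll}
\cA_1=\{\dns,\ups\}, & \cA_2=\{\dnp,\dns,\up\},\\
\cA_3=\{\dn,\up,\rts,\lts\},\qquad & \cA_4=\{\dn,\dnp,\dns,\rts,\lts\},
\end{array}
\]
then satisfiability of $\XP(\cA)$ over finite data trees is in 2-\ExpTime. Otherwise it is Ackermann-hard. The problem is 2-\ExpTime-complete for $\cA_1$ and $\cA_2$, and \ExpSpace-complete for $\cA_3$ and $\cA_4$.
\end{theorem}

In particular, the bound of \cite{Fig13} drops by two exponentials, even when the child axis is added.

Our starting point is the analysis of two-variable logic over trees by Charatonik, Kiero\'nski and Mazowiecki \cite{CKM13}. They observe that the sets of types seen above, below and beside a node vary monotonically along a branch. These sets therefore change rarely, and subtrees can be exchanged between nodes that agree on them. We apply this observation to sets of \emph{data values}. Such a set may change arbitrarily often, but only one value can ever be its sole element. Only sole elements have to be tracked individually, since all other values can be cloned. For $\cA_2$ we also use the observation in its original form: a fixed value can leave the monotone sets only a few times, so it soon reaches a stretch of the branch where nothing happens to it, and there it can be cloned again.

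Several other ingredients have precedents. The distinction between rigid and cloneable values comes from \cite{Fig11,Fig13}. Subtrees are duplicated to supply values in \cite{FS17}, and summarised by a few witnesses in \cite{Fig12a}. Replacing many indistinguishable objects by the set of their states is familiar from broadcast networks \cite{DSTZ12}. Several of the non-primitive recursive cases are known \cite{FS09,Fig13}, and our reductions reuse the data pointers of \cite{FS09}. The main contribution lies in the four upper bounds, which are proved in Sections~\ref{s:marked} and~\ref{s:four}. The lower bounds are in the appendix.

\section{Preliminaries}

{\bf Trees and logics.}
A \emph{data tree} is a finite ordered unranked tree in which every node carries one label and one data value, both taken from infinite sets. The axes $\dnp,\upp,\rtp,\ltp$ lead to the proper descendants, the proper ancestors, and the later and earlier siblings of a node. Their starred versions also include the node itself. The paths and formulas of $\XP(\cA)$ are
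\[
\begin{array}{l}
\alpha,\beta::=\chi\mid[\phi]\mid\alpha\beta\mid\alpha\cup\beta\qquad(\chi\in\cA),\\
\phi,\psi::=a\mid\neg\phi\mid\phi\wedge\psi\mid\ts{\alpha}\mid\ts{\alpha=\beta}\mid\ts{\alpha\neq\beta}.
\end{array}
\]
Paths denote binary relations, with $[\phi]$ the identity restricted to $\phi$. We write $\varepsilon$ for $[\top]$. The formula $\ts{\alpha}$ holds at $x$ if $\alpha$ leads somewhere from $x$. The formula $\ts{\alpha=\beta}$ (respectively $\ts{\alpha\ne\beta}$) holds if $\alpha$ and $\beta$ lead from $x$ to some nodes with equal (respectively different) values. A formula is \emph{satisfiable} if it holds at some node of some data tree.

\step{Normal form.}
For the upper bounds we replace paths by \emph{terms}, which denote sets of values:
\[
\begin{array}{l}
\theta::=\val\mid[\phi]\theta\mid\theta\cup\theta\mid\chi\theta\qquad(\chi\in\{\dn,\dnp,\up,\upp,\rts,\lts\}),\\
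\phi::=a\mid\neg\phi\mid\phi\wedge\phi\mid\meet(\theta,\theta)\mid\many(\theta).
\end{array}
\]
Here $\val(x)$ is the singleton of the value of $x$. The set $([\phi]\theta)(x)$ is $\theta(x)$ if $\phi$ holds at $x$, and is empty otherwise. The set $(\chi\theta)(x)$ is the union of $\theta(y)$ over the $\chi$-successors $y$ of $x$. The \emph{tests} $\meet$ and $\many$ say that two sets intersect and that a set has at least two elements. We abbreviate $\theta\cup\dnp\theta$ to $\dns\theta$ and $\theta\cup\upp\theta$ to $\ups\theta$.

The values reached by a path $\alpha$ are described by a term $\theta_\alpha$, built from right to left. Then $\ts{\alpha}$ becomes $\meet(\theta_\alpha,\theta_\alpha)$, $\ts{\alpha=\beta}$ becomes $\meet(\theta_\alpha,\theta_\beta)$, and $\ts{\alpha\ne\beta}$ becomes $\ts{\alpha}\wedge\ts{\beta}\wedge\many(\theta_\alpha\cup\theta_\beta)$. We measure size by the number of distinct subexpressions, so the translation is linear.

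A term $\chi\theta$ is \emph{downward}, \emph{upward} or \emph{horizontal} according to $\chi$. Upward and horizontal terms are \emph{external}. Fix a formula $\phi$. Let $\Theta$ consist of its subterms and $\val$, and let $\ell=|\Theta|$. Let $\Phi$ consist of the subformulas of $\phi$, the tests $\many(\eta)$ for external $\eta\in\Theta$, and possibly further tests on terms of $\Theta$.

\step{Types.}
A \emph{type} is a subset of $\Phi$ that respects the boolean connectives and contains at most one label. A \emph{profile} is an element of $P=2^\Theta$. A \emph{column} over a finite set $D$ of values is a pair $c=(\tau,\pi)$, where $\tau$ is a type and $\pi:D\to P$. We put $\theta^c=\{d:\theta\in\pi(d)\}$. The column is \emph{sound} if:
\begin{itemize}
\item[(S1)] $(\theta\cup\theta')^c=\theta^c\cup\theta'^c$, and $([\psi]\theta)^c$ is $\theta^c$ if $\psi\in\tau$ and empty otherwise;
\item[(S2)] a test from $\Phi$ belongs to $\tau$ iff it is true of the sets $\theta^c$;
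\item[(S3)] $\val^c$ is nonempty, its members all have the same profile, and $\many(\theta)\in\tau$ implies $\theta^c\not\subseteq\val^c$.
\end{itemize}
Condition (S3) holds whenever (S2) holds and $\val^c$ is a singleton. If $\many(\val)\in\Phi$, then it forces $\val^c$ to be a singleton. Larger sets are needed only for $\cA_1$.

The \emph{pattern} of $c$ is $(\tau,m)$, where $m(p)$ is the number of values with profile $p$. Its \emph{support} is $\{p:m(p)>0\}$. Soundness depends only on $\tau$ and the numbers $\min(m(p),2)$. We write $(\tau,m)\preceq(\tau',m')$ if the types are equal, the supports are equal, and $m\le m'$.

\step{Open trees.}
An \emph{open tree} over $D$ is a finite ordered tree in which each node $x$ has a type $\tau_x$ and a set $\val(x)\subseteq D$, together with an \emph{environment}: a set $E_\eta\subseteq D$ for every external $\eta$. Terms are evaluated as before, with three provisions. The filter $[\psi]$ consults $\tau_x$. At the root, an external $\eta$ evaluates to $E_\eta$. At a child of $x$, the term $\upp\theta$ evaluates to $\theta(x)\cup(\upp\theta)(x)$.

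Each node thus has a column $(\tau_x,\pi_x)$, where $\pi_x(d)=\{\theta:d\in\theta(x)\}$. The tree is \emph{sound} if all these columns are. A pattern is \emph{realizable} if it is the root pattern of a sound open tree. The subtree at $y$ with the environment $E_\eta=\eta(y)$ is again an open tree, with the same columns.

By induction on $\theta$, for every node $z$ we have
\begin{equation}\label{e:dec}
\theta(z)=\bigcup_{w\in N(z,\theta)}\val(w)\ \cup\bigcup_{\eta\in X(z,\theta)}E_\eta .
\end{equation}
Here $N(z,\theta)$ is a set of nodes, $X(z,\theta)$ is a set of external subterms of $\theta$, and both depend only on the shape of the tree and on its types.

A \emph{root profile} contains no upward term, and contains a term $\rts\theta$ or $\lts\theta$ of $\Theta$ iff it contains $\theta$. A \emph{set model} of $\phi$ is a sound open tree whose root has $\phi$ in its type and has only root profiles. In a set model the environment is that of a true root and, by induction, the types list exactly the true formulas. A data tree satisfying $\phi$ at the root is a set model. The converse holds if $\many(\val)\in\Phi$.

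\section{Models with few marked values}\label{s:marked}

A value $d$ is \emph{rigid} at a node $x$ of a set model if $\theta(x)=\{d\}$ for some $\theta$ with $\many(\theta)\in\Phi$, or if $\eta(y)=\{d\}$ for some external $\eta$ and some child $y$ of $x$. For fixed $\eta$, the sets $\eta(y)$ at the children of $x$ form a chain under inclusion, and a chain contains at most one singleton. Hence at most $2\ell$ values are rigid at $x$.

A \emph{$B$-marking} assigns to every node $x$ a set $K(x)$ of at most $B$ values such that:
\begin{itemize}
\item[(K1)] $K(x)$ contains all values rigid at $x$;
\item[(K2)] if $y$ is a child of $x$ and $d\in K(x)\setminus K(y)$, then some value outside $K(x)$ has the same profile at $y$ as $d$.
\end{itemize}

\begin{theorem}\label{t:marked}
Let $B$ and $h$ be polynomial in $|\phi|$. There is a procedure working in doubly exponential time that accepts $\phi$ if it has a set model with a $B$-marking, and rejects $\phi$ if it has no set model. Exponential space suffices if acceptance is required only for such models of height at most $h$.
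\end{theorem}

We first show how to build a tree from a description of its top two levels. We then reduce these descriptions to finitely many.

\step{Tables.}
For a profile $p$, define the following subsets of $\Theta$:
\[
\begin{array}{l}
\lift(p)=\{\dn\theta:\theta\in p\}\cup\{\dnp\theta:\theta\in p\mbox{ or }\dnp\theta\in p\},\\
\push(p)=\{\up\theta:\theta\in p\}\cup\{\upp\theta:\theta\in p\mbox{ or }\upp\theta\in p\}.
\end{array}
\]
A \emph{table} consists of a \emph{head} column $c_0$ and \emph{child} columns $c_1,\dots,c_k$, $k\ge0$, where $c_i=(\tau_i,\pi_i)$. All columns are over one set $D$, whose members are called \emph{rows}. For all $d\in D$ and $i\ge1$ we require:
\begin{itemize}
\item[(T1)] $c_0$ is sound;
\item[(T2)] the downward terms of $\pi_0(d)$ form the set $\bigcup_{j\ge1}\lift(\pi_j(d))$, and the upward terms of $\pi_i(d)$ form the set $\push(\pi_0(d))$;
\item[(T3)] $\rts\theta\in\pi_i(d)$ iff $\theta\in\pi_j(d)$ for some $j\ge i$, and $\lts\theta\in\pi_i(d)$ iff $\theta\in\pi_j(d)$ for some $1\le j\le i$;
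\item[(T4)] if $\eta$ is external and $\many(\eta)\notin\tau_i$, then $|\eta^{c_i}|\le1$.
\end{itemize}
The columns of a node and its children in a set model form a table. In a general table the child columns need not be sound, because each will stand for a block of several siblings.

Suppose that for every $i\ge1$ we are given a \emph{block}: a sequence of trees, with types and values, whose roots have type $\tau_i$. Each such root $y$ comes with a set $H_y\subseteq D$ containing all rows that occur in its tree. We assume that the sets $H_y$ of each block cover $D$. We also assume the following for all $\theta$ and all $d\in D$, with $N$ and $X$ computed in the tree of $y$:
\begin{itemize}
\item[(A1)] if $\pi_i(d)$ intersects $X(y,\theta)$, then $\theta\in\pi_i(d)$;
\item[(A2)] if $d\in H_y$, then $\theta\in\pi_i(d)$ iff $\pi_i(d)$ intersects $X(y,\theta)$ or some node of $N(y,\theta)$ carries $d$.
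\end{itemize}
We \emph{assemble} an open tree by placing the blocks, in order, under a new root $r$ with type $\tau_0$, values $\val^{c_0}$ and environment $E_\eta=\eta^{c_0}$.

\begin{lemma}\label{l:assemble}
Let $d\in D$. In the assembled tree $\pi_r(d)=\pi_0(d)$. For each root $y$ of block $i$ we have $\pi_y(d)\subseteq\pi_i(d)$, with equality if $d\in H_y$.
\end{lemma}
\begin{proof}
We compare the profiles term by term, by induction on $\theta$, treating the children of $r$ before $r$. For external terms the claim at $r$ holds by definition.

Consider a child $y$. If $\theta$ is upward, the claim follows from the claim at $r$ and (T2). Let $\theta=\rts\theta'$; the case of $\lts$ is symmetric. The inclusion follows from the induction hypothesis and (T3). If $d\in H_y$ and $\theta\in\pi_i(d)$, then $\theta'\in\pi_j(d)$ for some $j\ge i$. For $j=i$ we get $d\in\theta'(y)$. For $j>i$ we get $d\in\theta'(y')$ for a root $y'$ of block $j$ with $d\in H_{y'}$. Either way $d\in\theta(y)$.

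If $\theta$ is not external, then $X(y,\theta)$ consists of proper subterms of $\theta$. Apply (\ref{e:dec}) to the subtree at $y$. The claim follows from (A2) if $d\in H_y$. Otherwise $d$ does not occur in that subtree, and it follows from (A1).

At $r$, the term $\val$ is correct by definition, and filters and unions are correct by (S1). Downward terms are correct by (T2), the claim at the children, and the fact that each block covers $D$. \qed
\end{proof}

\begin{lemma}\label{l:expand}
If the pattern of every child column of a table is $\succeq$ some realizable pattern, then the pattern of the head is realizable.
\end{lemma}
\begin{proof}
Let $\mathfrak T_i$ be a sound open tree whose root pattern is $\preceq$ that of $c_i$. For every row $d$, rename the values of $\mathfrak T_i$ injectively into $D$ so that root profiles agree with $\pi_i$ and the image contains $d$. These copies form block $i$, and the images are the sets $H_y$. Since the supports are equal, every row $d$ has a \emph{substitute} $d'\in H_y$ with $\pi_i(d')=\pi_i(d)$. Condition (A2) is (\ref{e:dec}), and (A1) follows by passing to the substitute.

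Assemble the tree. By Lemma~\ref{l:assemble} its root column is $c_0$, which is sound. Let $z$ be a node of the copy rooted at $y$, in block $i$. By the same lemma and (\ref{e:dec}), the members of $H_y$ have the same profiles at $z$ as before assembling. The set $\val(z)$ is unchanged. So (S3) is preserved and true tests stay true. It remains to see that a row $d\notin H_y$ makes no further test true.

If $d\in\theta(z)$, then $\pi_i(d)$ contains some $\eta\in X(z,\theta)$, and so $d'\in\theta(z)$. Thus $d$ witnesses no new test $\meet$. Moreover, $d$ and $d'$ are distinct members of $\eta^{c_i}$, so $\many(\eta)\in\tau_i$ by (T4). As $\mathfrak T_i$ is sound, $E_\eta$ has two elements in $\mathfrak T_i$. Hence $\theta(z)$ already had two elements. \qed
\end{proof}

\step{Schemes.}
A \emph{marked table} is a table with a set $K$ of at most $B$ rows. The other rows are \emph{free}, and must satisfy:
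\begin{itemize}
\item[(M)] no free row belongs to $\theta^{c_0}$ with $\many(\theta)\in\Phi\setminus\tau_0$, or to $\eta^{c_i}$ with $i\ge1$, $\eta$ external and $\many(\eta)\notin\tau_i$.
\end{itemize}
By (M), replacing every free row with $N\ge1$ identical rows gives a table again. We call this \emph{cloning}.

A \emph{scheme} is a triple $\sigma=(\tau,\kappa,F)$, where $\tau$ is a type, $\kappa:P\to\mathbb N$ has sum at most $B$, and $F\subseteq P$. The scheme of a column of a marked table counts the profiles of the rows of $K$ in $\kappa$, and collects the profiles of the free rows in $F$. For $N\ge1$ let $\sigma[N]$ be the pattern $(\tau,\kappa+N\cdot\mathbf 1_F)$. Its support does not depend on $N$ and is called the support of $\sigma$.

We write $\sigma\sqsubseteq\sigma'$ if the two schemes have the same type and support, $F\subseteq F'$, and $\kappa(p)\le\kappa'(p)$ for $p\notin F'$. In this case $\sigma[N]\preceq\sigma'[N+B]$.

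\step{Procedure and complexity.}
The procedure derives schemes from the leaves upwards.

\medskip\noindent
{\bf Procedure} {\tt marked-sat-test}\\
{\bf input:} a formula $\phi$ and a bound $B$
\begin{itemize}
\item let $U:=\emptyset$;
\item {\bf repeat} until $U$ is stable: add to $U$ the head scheme of every marked table in which each child scheme is $\sqsupseteq$ some member of $U$;
\item {\bf accept} iff some member of $U$ has $\phi$ in its type and only root profiles in its support.
\end{itemize}

\begin{lemma}\label{l:correct}
If the procedure accepts, then $\phi$ has a set model. If $\phi$ has a set model of height at most $h$ with a $B$-marking, then an accepting scheme is found within $h+1$ rounds.
\end{lemma}
\begin{proof}
We claim that for every $\sigma\in U$ some $\sigma[N]$ is $\succeq$ a realizable pattern. Consider a table with rows $D$ that adds $\sigma$ to $U$. By induction, there is an $N$ such that, for each child scheme $\sigma_i$, the pattern $\sigma_i[N]$ is $\succeq$ a realizable pattern. Clone the free rows $N$ times. The $i$-th column now has a pattern $\succeq\sigma_i[N]$, so the head pattern is realizable by Lemma~\ref{l:expand}. This pattern is $\preceq\sigma[N|D|]$, which proves the claim. As $\preceq$ preserves types and supports, acceptance yields a set model.

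Conversely, take a marked set model. By (K1), the table of a node $x$ with $K=K(x)$ is a marked table. Let $\sigma(x)$ be its head scheme. For a child $y$ of $x$, let $\sigma'=(\tau_y,\kappa',F')$ be the scheme of the column of $y$ in this table. We check that $\sigma(y)\sqsubseteq\sigma'$. Types and supports are equal. By (K2), the profile at $y$ of each value outside $K(y)$ is in $F'$. If $p\notin F'$, then $\kappa'(p)$ counts all values with profile $p$ at $y$. By induction, $\sigma(x)$ is therefore in $U$ after $j+1$ rounds, where $j$ is the height of $x$. \qed
\end{proof}

Tables can be arbitrarily large, so we must explain how to search for them.

\begin{lemma}\label{l:search}
Given a scheme $\sigma$ and an oracle for a set $Y$ of schemes, one can decide in exponential space whether some marked table has head scheme $\sigma$ and all child schemes in $Y$.
\end{lemma}
\begin{proof}
The pattern $\sigma[2]$ must be sound, as we see by cloning. This in turn guarantees (M) for the head. Tables with no child columns are tested directly.

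The \emph{state} of a row $d$ at column $i\ge1$ is $(\pi_0(d),\pi_i(d),\bigcup_{1\le j\le i}\lift(\pi_j(d)))$. Define a graph $G$ on the triples $(p_0,p,a)$ in which the upward terms of $p$ form $\push(p_0)$. There is an edge from $(p_0,p,a)$ to $(p_0,p',a\cup\lift(p'))$ if, for all horizontal terms,
\[
\rts\theta\in p\iff\theta\in p\vee\rts\theta\in p',\qquad
\lts\theta\in p'\iff\theta\in p'\vee\lts\theta\in p .
\]
A state is \emph{initial} if $a=\lift(p)$ and $\lts\theta\in p\iff\theta\in p$. It is \emph{final} if $a$ is the set of downward terms of $p_0$ and $\rts\theta\in p\iff\theta\in p$. Conditions (T2) and (T3) say exactly that the states of each row form a path in $G$ from an initial to a final state.

The \emph{signature} of a child column consists of its type, the states of the rows of $K$, and the set of states of the free rows. It has exponential size. From it we can read the head scheme and the scheme of the column, and check (T4) and (M) for the column. We guess a sequence of signatures that pass these checks, with head scheme $\sigma$ and column schemes in $Y$. All states must be initial in the first signature and final in the last. Between consecutive signatures, the rows of $K$ must follow edges of $G$, every free state of the earlier one must have a successor among the free states of the later one, and every free state of the later one must have such a predecessor.

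Every suitable table gives such a sequence. Conversely, given a sequence, take two free rows for each path of $G$ that runs through its sets of free states. Every free state lies on such a path, so we obtain a marked table with the given signatures. Only two signatures are stored at a time, and Savitch's theorem removes the nondeterminism. \qed
\end{proof}

There are doubly exponentially many schemes, each of exponential size, so the procedure runs in doubly exponential time. Membership in $U$ after $h+1$ rounds can instead be tested by $h+1$ nested calls of Lemma~\ref{l:search}, which takes exponential space. This proves Theorem~\ref{t:marked}.

\section{The four fragments}\label{s:four}

We now prove the upper bounds of Theorem~\ref{t:main}. For $\cA_1$ and $\cA_2$ we replace the input $\phi$ with $\ts{\dns[\phi]}$, so that it suffices to satisfy it at the root.

\step{Reflexive vertical axes.}

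\begin{theorem}
Satisfiability of $\XP(\dns,\ups)$ is in 2-\ExpTime.
\end{theorem}
\begin{proof}
Over data trees $\many(\val)$ is false, $\many([\psi]\theta)$ is equivalent to $\psi\wedge\many(\theta)$, and $\many(\theta\cup\theta')$ is equivalent to
\[
\many(\theta)\vee\many(\theta')\vee\bigl(\meet(\theta,\theta)\wedge\meet(\theta',\theta')\wedge\neg\meet(\theta,\theta')\bigr).
\]
We may thus assume, at polynomial cost, that $\phi$ applies $\many$ only to terms $\dns\theta$ and $\ups\theta$. Take $\Phi$ as small as allowed. Then $\many$ is applied in $\Phi$ only to terms $\dns\theta$, $\ups\theta$ and $\upp\theta$, and these are all monotone along branches.

In a model of $\phi$, let $K(x)$ consist of the values that are the sole element of one of these terms at $x$ or at an ancestor of $x$. Monotonicity gives $|K(x)|\le\ell$. Condition (K1) holds because $\upp\theta$ at a child of $x$ equals $(\ups\theta)(x)$, and (K2) is vacuous. By Theorem~\ref{t:marked}, it remains to turn an arbitrary set model into a data tree satisfying $\phi$.

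Replace each node $x$ with a vertical chain of nodes $x_d$, one for each $d\in\val(x)$. The node $x_d$ carries $d$ and the label of $x$, and the chains of the children of $x$ hang from the bottom of the chain. We show by simultaneous induction that a subformula of $\phi$ holds at $x_d$ iff it is in $\tau_x$, and that
\[
\theta(x)\setminus(\val(x)\setminus\{d\})\ \subseteq\ \theta(x_d)\ \subseteq\ \theta(x),
\]
where $\dns$ and $\ups$ are treated as primitive.

The second inclusion is clear, and so is the first for $\val$, filters and unions. Let $e\in(\dns\theta)(x)$ and $e\notin\val(x)\setminus\{d\}$. If $e\in\theta(x)$, then $e\in\theta(x_d)$. Otherwise $e\in\theta(y)$ for a proper descendant $y$ of $x$. Then $e\in\theta(y_f)$, where $f=e$ if $e\in\val(y)$ and $f$ is arbitrary otherwise. The case of $\ups$ is symmetric.

By the second inclusion, tests true at $x_d$ are true at $x$. For the converse we use (S3). A witness for $\meet$ that lies in $\val(x)$ can be replaced with $d$. If $\many(\theta)\in\tau_x$, then either $\theta(x)$ avoids $\val(x)$, or it contains both $d$ and a value outside $\val(x)$. In both cases $|\theta(x_d)|\ge2$. \qed
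\end{proof}

From now on $\Phi$ contains $\many(\theta)$ for all $\theta\in\Theta$, so set models are data trees.

\step{Parent and descendant.}
Let the axes in terms be $\up$ and $\dnp$. Then $d$ is rigid at $x$ iff $\theta(x)=\{d\}$ for some $\theta\in\Theta$. A branch may now have unboundedly many rigid values, so we must be able to unmark them.

The \emph{window} of $x$ consists of $x$ and its $\ell$ nearest ancestors, or all its ancestors if there are fewer. A value $d$ is \emph{pinned} at $x$ if $(\dnp\theta)(w)=\{d\}$ for some $\dnp\theta\in\Theta$, where $w$ is $x$ or an ancestor of $x$. Let $\delta_w(d)$ be the set of downward terms in $\pi_w(d)$. The sets $(\dnp\theta)(w)$ decrease along a branch. Hence at most $\ell$ values are pinned at $x$, and $\delta_w(d)$ changes at most $\ell$ times along a branch.

Every set $\theta(x)$ is a union of sets $\val(w)$ and $(\dnp\theta')(w)$ with $w$ in the window of $x$. So a value rigid at $x$ is pinned at $x$ or is carried by a node of the window. We call $d$ \emph{calm} at $y$ if it is not pinned at $y$, no node of the window of $y$ carries it, and $\delta_w(d)$ is the same for all $w$ in that window. A calm value is not rigid.

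\begin{lemma}\label{l:twin}
Let $d$ be calm at a node $y$ of a model. For every child of $y$, attach to $y$ a copy of its subtree in which $d$ is renamed to a fresh value $e$, the same for all copies. The result is a model in which $d$ and $e$ have the same profile at $y$. At the old nodes, the types, the profiles of old values, and the sets of rigid and of pinned values are unchanged.
\end{lemma}
\begin{proof}
Let $f$ send each new node to its original and fix the old nodes. Give each node $z$ the type of $fz$, and write $\hat\theta(z)$ for the value of $\theta$ in the new tree under these types. We establish three facts.

(a) \emph{For $c\notin\{d,e\}$ we have $c\in\hat\theta(z)$ iff $c\in\theta(fz)$. If $d$ or $e$ is in $\hat\theta(z)$, then $d\in\theta(fz)$. If $z$ is old, then $\theta(z)\subseteq\hat\theta(z)$.} This is a direct induction, since $f$ preserves parents and maps the proper descendants of $z$ onto those of $fz$.

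(b) \emph{If $z$ is new or $z=y$, and $d\in\theta(fz)$, then $e\in\hat\theta(z)$.} We use induction on $\theta$. We prove the statement also for the ancestor $z$ of $y$ at distance $j$, provided that $j$ plus the nesting depth of $\up$ in $\theta$ is at most $\ell$. For $\val$, note that no node of the window carries $d$. Filters, unions and $\up$ are immediate. For $\dnp\theta'$ at $y$ or at a new node, replace the witnessing descendant with its copy. For $\theta=\dnp\theta'$ at an ancestor $z$ in the window, calmness gives $d\in\theta(y)$, and so $e\in\hat\theta(y)\subseteq\hat\theta(z)$.

(c) \emph{If $z$ is old and $e\in\hat\theta(z)$, or $z$ is new and $d\in\hat\theta(z)$, then $\theta(fz)\ne\{d\}$.} Follow the evaluation of $\theta$ from $z$ to a node carrying the value. In the first case it enters the new nodes by a step $\dnp\theta'$ from a node $w$ that is $y$ or an ancestor of $y$. Then $d\in(\dnp\theta')(w)\subseteq\theta(z)$, and $d$ is not pinned at $y$. In the second case it leaves the new nodes by a step $\up\theta'$ to $y$. Then $d\in\theta'(y)\subseteq\theta(fz)$, and $d$ is not rigid at $y$.

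By (a) and (b), tests true at $fz$ are true at $z$. By (a), no other test $\meet$ is true at $z$. A new test $\many(\theta)$ would need $\hat\theta(z)=\{d,e\}$ and $\theta(fz)=\{d\}$, which (c) excludes. So the new tree is sound. The values $d$ and $e$ have the same profile at $y$ by (a) and (b). At an old node, a set can change only by gaining $e$, and only if it already had two elements. This gives the last claim. \qed
\end{proof}

\begin{theorem}
Satisfiability of $\XP(\dnp,\dns,\up)$ is in 2-\ExpTime.
\end{theorem}
\begin{proof}
We transform a model into one with an $(\ell+2)^2$-marking, level by level. At the root we mark the rigid values. At a child $y$ of $x$, we obtain $K(y)$ from $K(x)$ by removing the values calm at $y$ and adding the values rigid at $y$. For each removed value we apply Lemma~\ref{l:twin}, which provides the value required by (K2). Later applications disturb neither (K1), (K2) nor calmness. They add nodes only below the current level and do not increase the height, so the process terminates.

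Let $d\in K(y)$ be not pinned at $y$, and let $z$ be the last node on the path from the root to $y$ at which $d$ is rigid. Then $d$ is carried by a node of the window of $z$. At the nodes after $z$, up to $y$, the value $d$ stays marked, so it is not calm, and none of these nodes carries it. If there were $(\ell+1)^2$ such nodes, they would contain $\ell+1$ disjoint windows. On one of these $\delta_w(d)$ would be constant, making $d$ calm, a contradiction. So $d$ is carried by one of the last $(\ell+1)^2+\ell$ nodes of the path. Adding the pinned values, we get $|K(y)|\le(\ell+2)^2$, and Theorem~\ref{t:marked} applies. \qed
\end{proof}

\step{Child, parent and siblings.}

\begin{theorem}
Satisfiability of $\XP(\dn,\up,\rts,\lts)$ is in \ExpSpace.
\end{theorem}
\begin{proof}
Let $k=|\phi|+1$. The truth of $\phi$ at $x$ depends only on the subtree of the ancestor $k$ levels above $x$ (the whole tree if there is none), cut off $k$ levels below $x$. So it suffices to look for a model of height at most $2k$ whose root satisfies $\ts{(\varepsilon\cup\dn)^k[\phi]}$. Mark at each node all values rigid at it or at one of its ancestors. This is a $2\ell(2k+1)$-marking, and the second part of Theorem~\ref{t:marked} applies. \qed
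\end{proof}

\step{No upward axes.}
For $\cA_4$ we keep only polynomially many values of each subtree and hide the others. Let $\Phi$ contain all tests on terms of $\Theta$. Call $\val$ and the downward terms \emph{internal}. Without upward terms, the environment affects only the root of an open tree. There each term unfolds, through filters and unions, into internal and external terms, in a way that depends only on the type. Internal terms do not depend on the environment.

A pattern is \emph{attainable} if it is the pattern of a sound column obtained by restricting the root column of a sound open tree to some set of values. A pattern $(\tau,m)$ is \emph{covered} by a set $U$ of patterns if for each $p$ in its support there is $(\tau,m')\in U$ with $m'\le m$ and $m'(p)>0$.

\begin{lemma}\label{l:hide}
If the pattern of every child column of a table is covered by attainable patterns, then the pattern of the head is attainable.
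\end{lemma}
\begin{proof}
For each $i\ge1$ and each row $d$, choose a set $H\ni d$ of rows on which $c_i$ has an attainable pattern. Take an open tree witnessing this. Rename its distinguished values onto $H$, preserving profiles, and rename its other values to fresh \emph{private} ones. These trees form block $i$, with $H_y=H$. Condition (A2) is (\ref{e:dec}). Each row lies in a sound restriction of $c_i$, so $c_i$ satisfies (S1), which gives (A1). Assemble the tree. The nodes below the children of $r$ remain sound, so we only have to check the tests at $r$ and at its children.

First disregard the private values. By Lemma~\ref{l:assemble} the column of $r$ is then $c_0$. At a root $y$ of block $i$, the tests in $\tau_i$ have witnesses in $H_y$. If a row $d$ is in $\theta(y)\cap\theta'(y)$, then $\theta,\theta'\in\pi_i(d)$. As $d$ lies in a sound restriction of $c_i$, we get $\meet(\theta,\theta')\in\tau_i$. If a row $d\notin H_y$ is in $\theta(y)$, then $d\in\eta^{c_i}$ for some $\eta\in X(y,\theta)$. Hence $\meet(\eta,\eta)\in\tau_i$, so $H_y$ also intersects $\eta^{c_i}$, and (T4) gives $\many(\eta)\in\tau_i$. Thus $H_y$ contains two members of $\eta^{c_i}\subseteq\theta^{c_i}$, and $\many(\theta)\in\tau_i$. So the tests are correct on the rows.

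Now let $x$ be $r$ or a child of $r$. Every set $\theta(x)$ is a union of environment sets, $\val(r)$, and sets $\iota(y)$ with $\iota$ internal and $y$ a child of $r$. A private value $e$ belongs to the sets $\iota(y)$ of only one $y$. If $e\in\theta(x)\cap\theta'(x)$, then $e\in\iota(y)\cap\iota'(y)$ for some $\iota(y)\subseteq\theta(x)$ and $\iota'(y)\subseteq\theta'(x)$. Then $\meet(\iota,\iota')\in\tau_y$, and this test has a witness in $H_y$. In particular $\iota(y)$ contains both $e$ and a row. So $\many(\iota)\in\tau_y$, and $\iota(y)$ contains two rows. Thus private values change no test. The tree is sound, and $c_0$ is a restriction of its root column. \qed
\end{proof}

\begin{theorem}
Satisfiability of $\XP(\dn,\dnp,\dns,\rts,\lts)$ is in \ExpSpace.
\end{theorem}
\begin{proof}
Replace the input $\psi$ with $\phi=\ts{\dnp[\psi]}$. Types are truthful at all non-root nodes of a sound open tree, and a new root can be added above any model. So $\psi$ is satisfiable iff some attainable pattern has $\phi$ in its type.

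Let $b=2|\Phi|+2$, and call a pattern \emph{small} if it counts at most $b$ values. Every value of a sound column lies in a small sound restriction: keep it, the value in $\val^c$, and witnesses for the true tests. Put $B=b+2\ell$ and compute the least set $U$ closed under the following rule. If a marked table has head scheme $(\tau,\kappa,F)$, and $\sigma_i[b]$ is covered by $U$ for each child scheme $\sigma_i$, then all small sound patterns $(\tau,m)$ with $m\le\kappa$ are in $U$.

Every member of $U$ is attainable: clone the free rows $b$ times and apply Lemma~\ref{l:hide}. Conversely, in a model, the pattern of the restriction of the column of $x$ to a set $W$ is in $U$ whenever it is small and sound. To see this, take the table of $x$, and let $K$ consist of $W$ and the values rigid at $x$. Every small restriction of the $i$-th child column fits into $\sigma_i[b]$, so this pattern is covered by $U$, by induction on the height of $x$.

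We accept iff some member of $U$ has $\phi$ in its type. There are exponentially many small patterns, so $U$ can be stored in exponential space, and the rule is tested by Lemma~\ref{l:search}. \qed
\end{proof}

Both $\cA_3$ and $\cA_4$ contain $\rts$ and $\lts$. With these two axes alone a formula sees only a sequence of siblings, that is, a data word. Satisfiability of $\XP(\rts,\lts)$ over finite data words is \ExpSpace-hard \cite{Fig11}. Together with Theorems~\ref{t:ack} and~\ref{t:2exp} of the appendix, this completes the proof of Theorem~\ref{t:main}.

\section{Future work}

Our classification does not cover the one-step sibling axes, which are not axes of standard XPath but often appear in the literature. Nor does it cover the Kleene star on arbitrary paths, which is allowed in \cite{Fig12a,FS17}. It would also be interesting to find the exact complexity of all proper subfragments of the four maximal ones, and to admit infinite trees.

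\appendix

\section{Lower bounds for the remaining fragments}

\begin{theorem}\label{t:ack}
If $\cA$ is contained in none of $\cA_1,\dots,\cA_4$, then satisfiability of $\XP(\cA)$ is Ackermann-hard.
\end{theorem}
\begin{proof}
Inspecting the four sets, we see that one of the following holds:
\begin{itemize}
\item[(i)] $\cA$ contains $\upp$, $\rtp$ or $\ltp$;
\item[(ii)] $\cA$ contains $\ups$ and one of $\up,\dn,\dnp,\rts,\lts$;
\item[(iii)] $\cA$ contains $\up$, one of $\dnp,\dns$, and one of $\dn,\rts,\lts$.
\end{itemize}
A \emph{reset machine} has finitely many states and counters, and transitions $(q,op,q')$ with $op$ one of $inc_c$, $dec_c$, $res_c$. A decrement is blocked at zero, and $res_c$ sets $c$ to zero. It is Ackermann-hard to decide whether a state $q_f$ is reachable from $q_0$ with all counters initially zero \cite{Sch10}. We may assume that $q_f\ne q_0$ and that no transition enters $q_0$. A path of transitions is executable iff the decrements of each counter can be matched injectively with earlier increments of it, with no reset of it between matched positions. We use transitions as labels. We write $T$ for their disjunction and, e.g., $inc_c$ for the disjunction of those with this operation.

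\smallskip\noindent\emph{Case (i).}
Let $\mathsf F$ be the strict axis. We lay out the run backwards along $\mathsf F$, using also the states and $\#$ as labels. The formula says that $\ts{\mathsf F[q_f]}$ holds, and that every $\mathsf F$-successor satisfies the following.
\begin{itemize}
\item A node labelled $q\ne q_0$ satisfies $\ts{\varepsilon=\mathsf F[t]\mathsf F[q']\mathsf F[\#]}$ for some $t=(q',op,q)$. A node labelled $q_0$ satisfies $\neg\ts{\mathsf F[T]}$.
\item A node labelled with a state satisfies $\neg\ts{\varepsilon=\mathsf F[T]\mathsf F[T]\mathsf F[\#]}$.
\item A $dec_c$ node satisfies $\ts{\varepsilon=\mathsf F[inc_c]}$, $\neg\ts{\varepsilon=\mathsf F[res_c]\mathsf F[inc_c]}$ and $\neg\ts{\varepsilon=\mathsf F[dec_c]}$.
\end{itemize}
In a model, the first item leads from $q_f$ through a sequence of state nodes to $q_0$. By the second, exactly one transition lies between consecutive ones. So the transitions beyond $q_f$ form a reversed path of the machine, and the third item provides the matching. Conversely, a run $q_0,t_1,q_1,\dots,t_m,q_m$ gives the word
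\[
q_m\ \ t_m\,q_{m-1}\,\#_m\ \ t_{m-1}\,q_{m-2}\,\#_{m-1}\ \cdots\ t_1\,q_0\,\#_1 ,
\]
placed after a start node. Here $\#_i$ is labelled $\#$ and shares a value with $q_i$, matched transitions share a value, and all other values are distinct.

\smallskip\noindent\emph{Case (ii).}
We adapt the same formula. With $\up$, put $\mathsf F=\up\ups$.

With $\dn$, use two versions of each label, and let $g$ be the disjunction of the first versions. Require that neither the start node nor any of its ancestors has a child that agrees with it on $g$. On this path $\upp$ is then defined by $\mathsf F=[g]\ups[\neg g]\ups\cup[\neg g]\ups[g]\ups$.

With $\dnp$, put $\mathsf F=\ups$. This changes the meaning only of the two tests in which consecutive labels can coincide. We state these from their upper ends: a $\#$ node satisfies $\neg\ts{\varepsilon=\dnp[T]\dnp[T]\dnp[q]}$ for every state $q$, and a $dec_c$ node satisfies $\neg\ts{\varepsilon=\dnp[dec_c]}$. They imply the original tests, and they hold in the intended model, which is a single branch.

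With $\rts$ (and symmetrically $\lts$), let $s$ be a new label, let $\Lambda$ be the disjunction of the old labels, and put $\mathsf F=\ups[s]\rts[\Lambda]$. Require that, at every node reached by $\ups[s]$, all nodes reached by $\rts[\Lambda]$ have the same label and the same value. Each nonempty group of such nodes acts as one position of a word, and $\mathsf F$ leads from it exactly to the groups strictly closer to the root. Every word is represented in this way.

\smallskip\noindent\emph{Case (iii).}
Let $\mathsf S$ be whichever of $\up\dn$, $\rts$, $\lts$ is available. The labels are the transitions, the counters, and $\triangleright$. The formula says that the current node is labelled $\triangleright$, that some descendant is a transition entering $q_f$, and that all descendants satisfy the following.
\begin{itemize}
\item The parent of a transition leaving $q$ is a transition entering $q$, or is labelled $\triangleright$ if $q=q_0$.
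\item A $dec_c$ node satisfies $\ts{\varepsilon=\mathsf S[c]}$.
\item The parent of a node labelled $c$ is a transition that does not reset $c$. The node satisfies $\ts{\varepsilon=\up\mathsf S[c]}$ or $\ts{\varepsilon=\up[inc_c]}$, and it satisfies $\neg\ts{\varepsilon=\up[dec_c]}$.
\end{itemize}
A model contains a vertical path $x_1,\dots,x_m$, starting just below a $\triangleright$ node, that spells a path from $q_0$ to $q_f$. Let $V_i$ be the set of values reached from $x_i$ by $\mathsf S[c]$. Then $V_1=\emptyset$, and $V_{i+1}$ is contained in $V_i\cup\val(x_i)$, $V_i\setminus\val(x_i)$, $\emptyset$ or $V_i$, according as $x_i$ increments, decrements, resets or ignores $c$. At a decrement $\val(x_i)\subseteq V_i$. Hence $|V_i|$ never exceeds the true value of $c$, and the path is executable. Conversely, a run gives a model in which each unit of $c$ is a distinct value, stored at a $c$-labelled sibling of $x_i$ on the side seen by $\mathsf S$. \qed
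\end{proof}

\section{Lower bounds for the two vertical fragments}

\begin{theorem}\label{t:2exp}
Satisfiability of $\XP(\dns,\ups)$ and of $\XP(\dnp,\up)$ is 2-\ExpTime-hard.
\end{theorem}
\begin{proof}
We reduce from the following problem. The input is a number $n\ge1$ in unary, a finite set $\Gamma$, a symbol $\gamma_0\in\Gamma$, a relation $V\subseteq(\Gamma\cup\{\bot\})\times\Gamma$, and a family $\mathcal S_\gamma$ of subsets of $\Gamma$ for each $\gamma\in\Gamma$. Put $L=2^n$. A \emph{solution} is a finite $\Gamma$-labelled tree with root $\gamma_0$ in which each node, with label $\gamma$, satisfies two conditions. The set of labels of its children is in $\mathcal S_\gamma$. Further, $(\gamma',\gamma)\in V$, where $\gamma'$ is the label $L$ levels above the node, or $\bot$ if there is none.

The existence of a solution is 2-\ExpTime-hard, since this class equals alternating exponential space \cite{CKS81}. Indeed, a machine using space $L$ can be made to visit cell $k\bmod L$ at step $k$, with the input kept in its finite control. Let $\Gamma$ be its transitions, let $V$ say that each transition reads what was written one round earlier, and let $\mathcal S_\gamma$ describe the alternation.

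\smallskip\noindent\emph{The axes $\dns,\ups$.}
The \emph{record} of a solution node of depth $k$ consists of its label, the counter $k\bmod 4L$, and a flag that is set iff $k<L$. Records are written in binary and attached to data values. We use one label $b$ for each bit, and a value has this bit set if it occurs at a node labelled $b$. The formula $\ts{\varepsilon=\ups\dns[b]}$ reads the bit of the current value.

We use four more labels $O,C,W,R$. A value is \emph{alive} at a node if it is reached both by $\ups[O]$ and by $\dns[C]$. It is \emph{next} if it is reached both by $\ups[O]$ and by $\dns[R]\dns[C]$. Adding a filter to $O$, we can say that some alive or next value has a given boolean property of records. We can therefore compare all such values with the current one, bit by bit.

The formula says that the current node is labelled $O$, has the record of the root, and satisfies $\ts{\varepsilon=\dns[R]\dns[C]}$ and $\neg\ts{\ups[W]}$. All its descendants must satisfy the following.
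\begin{enumerate}
\item At a $C$ node with symbol $\gamma$, there is $S\in\mathcal S_\gamma$ such that each member of $S$ is the symbol of some next value. All next values have the counter and the flag of the following depth.
\item At a $W$ node, all alive values have the record of the current value.
\item At an $R$ node with counter $j$ and symbol $\gamma'$, let an alive value have symbol $\gamma$. If it is flagged, then $(\bot,\gamma)\in V$. Otherwise its counter is $j+L\bmod 4L$, $(\gamma',\gamma)\in V$, and the node satisfies $\ts{\varepsilon=\ups[W]}$.
\item At a $C$ node whose counter has $\rho\in\mathbb Z_4$ as its two top bits, no value with top bits $\rho+2$ is reached both by $\ups[W]$ and by $\dns[R]$.
\end{enumerate}
Given a solution, take a distinct value $d_v$ with the record of $v$ for each node $v$. Replace $v$ with a chain consisting of a $W$ node with $d_v$, an $R$ node with the value of the ancestor $L$ levels above $v$ (a fresh value if there is none), an $O$ node with $d_u$ for each child $u$, and a $C$ node with $d_v$. Put an $O$ node with the value of the root on top, and attach to it the leaves defining the records. At the $W$ and $R$ nodes of $v$ only $d_v$ is alive, and at its $C$ node exactly the values of its children are next. A value is reached from a $C$ node by both paths in item 4 only if its top bits are $\rho$ or $\rho-1$. So the formula holds.

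Given a model, item 1 yields a finite tree of $C$ nodes with the right counters, flags and sets of children. Let $x_0,\dots,x_k$ be a path in this tree, and let $x_{-1}$ be the start node. The value of $x_i$ is alive on the whole segment from $x_{i-1}$ to $x_i$, and this segment contains an $R$ node. If $k<L$, item 3 gives the condition on $V$ for $x_k$. Otherwise the value of the $R$ node of segment $k$ occurs at a $W$ node in some segment $k'\le k$. By items 2 and 3 it has the record of $x_{k'}$, and $k'\equiv k-L\pmod{4L}$. If $k'\ne k-L$, then $x_{k'+2L}$ lies between these two nodes and violates item 4. So $k'=k-L$, and the condition on $V$ holds again.

\smallskip\noindent\emph{The axes $\dnp,\up$.}
The start node is labelled $\triangleright$, and we forbid this label below it. A \emph{step} is a node labelled with a pair $(\gamma',\gamma)\in V$; it reads $\gamma'$ and writes $\gamma$. A \emph{cell} is a node labelled with some $\gamma'\in\Gamma\cup\{\bot\}$. We require that the $n$ nearest ancestors of a step or cell are labelled with bits, which form its \emph{address}. The next ancestor, its \emph{base}, must be a step or the start node. The parent of each node labelled $out$ must be a cell. The address of a step is $0$ if its base is the start node, and is the address of the base plus one, modulo $L$, otherwise. All this is expressible with $\up$, and is imposed on all descendants with $\dnp$.

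A step or cell $z$ with address $j$ and symbol $\gamma'$ \emph{claims} that the last step with address $j$, up to and including the base of $z$, wrote $\gamma'$, or that there is no such step if $\gamma'=\bot$. If the base is the start node, we require $\gamma'=\bot$. If it is a step with address $j$, we require that it writes $\gamma'$. Otherwise, with $\mathsf G=\up^{2n+2}$ leading to the base of the base, we require
\[
\ts{\varepsilon=\mathsf G\dnp[out]}\ \wedge\ \neg\ts{\varepsilon=\mathsf G\dnp[step]\dnp[out]}.
\]
We also require, bit by bit, that every $out$ node reached by $\mathsf G\dnp$ and carrying the value of $z$ has a parent with address $j$ and symbol $\gamma'$. Thus the same claim is made by a cell based one step earlier. By induction all claims are true.

Finally, the start node and every step satisfy $\neg\ts{\varepsilon=\dnp[step]}$. At such a node $x$, the test $\ts{\varepsilon=\dnp[\psi]\up^{n+1}}$, where $\psi$ implies $step$, then says that some step satisfying $\psi$ has base $x$. With these tests we require a step writing $\gamma_0$ based at the start node. At each step writing $\gamma$ we require, for some $S\in\mathcal S_\gamma$, steps writing all members of $S$. A model therefore contains a solution.

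Conversely, given a solution, build its tree of steps. Attach to the start node and to every step $L$ cells making the true claims, each with one $out$ child. Give the $out$ nodes distinct values. A node whose claim refers to an earlier cell takes the value of the $out$ child of that cell, and all other values are fresh. Steps on one branch then have distinct values, and all the requirements hold. \qed
\end{proof}

\end{document}
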